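\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[T1]{fontenc}
\usepackage{lmodern,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE Exact realization of any scattering matrix\\[6pt] by a small indentation of the wall of a waveguide}\\[12pt]
(Claude. Autonomous unpublished manuscript)
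\end{center}
\vspace{0.3cm}

\noindent\textbf{Abstract.}
We consider time-harmonic waves in a waveguide with sound hard walls, in any dimension and with any number of propagating modes. Conservation of energy and reciprocity force the scattering matrix to be unitary and symmetric. We prove that there is no other constraint, even if the geometry may be modified only in an arbitrarily small ball. More precisely, take any waveguide, finitely many non threshold frequencies and a unitary symmetric matrix for each of them. We dig the wall near any chosen point, without changing the topology, so that the scattering matrices take exactly the prescribed values. The number of trapped modes at each frequency can be imposed at the same time. In particular, any sound hard obstacle can be exactly cloaked in multimode regime, and any waveguide can be turned into a perfect mirror. We also show that neither invisibility nor zero transmission can be obtained at infinitely many frequencies of a bounded band, and we bound the bandwidth of approximate cloaking.\\

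\noindent\textbf{Key words.} Waveguides, scattering matrix, multimode regime, zero transmission, cloaking, Fano resonance, trapped modes.

\section{Introduction}

A central question in the theory of waveguides is to know how far the scattering of waves can be controlled by the shape of the walls. One would like, for example, to cancel the transmission, to convert a mode into another or to hide an obstacle. When a single mode propagates, the Fano resonance is an efficient tool. A slightly perturbed trapped mode makes the scattering coefficients run rapidly along curves close to circles. In symmetric settings this yields exact zeros of reflection and of transmission \cite{ShTu12,ChNa18}. Chesnel and Nazarov proved in \cite{ChNa20} that the zero of transmission survives without symmetry. They observed that the zero of reflection is in general lost, and they left the multimode regime open. For other exact constructions, we refer to \cite{BoNa13} (small non reflecting perturbations of a straight guide) and to \cite{BoCN18,ChNP18} (invisible or perfectly reflecting branches in monomode regime). Invisible penetrable obstacles are built in \cite{BeBC21} by a continuation method, whose justification is complete in monomode regime. With thin resonators at least a quarter of a wavelength long, Chesnel, Heleine and Nazarov designed an approximate converter for two modes \cite{ChHN22a} and an approximate cloak for a given obstacle in monomode regime \cite{ChHN22b}. A recent survey is \cite{Ches25}, and designs of multimode reflectionless media can be found in \cite{ZhMa26}. For discrete networks, Milton and Seppecher \cite{MiSe08} characterized the response matrices which are attainable at a fixed frequency. To our knowledge, no such characterization was available for waveguides.\\
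\newline
In this article we give this characterization for the Neumann problem. Start from any waveguide and any ball centred on its wall. Choose finitely many non threshold frequencies and, for each of them, a unitary symmetric matrix and a non negative integer. We show that by digging the wall inside the ball, one obtains exactly these scattering matrices, with exactly these numbers of trapped modes. The number of propagating modes is arbitrary, no symmetry is needed, and the prescribed matrices need not be close to the initial ones.\\
\newline
A single Fano resonance changes the scattering matrix by a term which is asymptotically of rank one. Our strategy is to create several resonances and to control independently their detunings, their couplings with the modes of the guide and their mutual couplings. Three known ideas are involved. First, a modulation of a surface impedance makes a surface wave radiate, as in the theory of Wood anomalies of Hessel and Oliner \cite{HeOl65}. Second, a wall carrying many thin appendages behaves like a frequency dependent impedance, see e.g. \cite{BrCh97,CaKh15}. Third, a fixed point argument can turn an approximate spectral property into an exact one, as in the works of Colin de Verdi\`ere \cite{CdV87} and Nazarov \cite{Naza13}. We prove all the versions of these facts that we need, using only classical tools (see \cite{Kato} for Fredholm and perturbation theory).\\
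\newline
The article is organized in the following way. Section \ref{SecSetting} introduces the problem. In Section \ref{SecPockets}, we dig small rectangular pockets and impose temporarily an impedance condition on their bottoms. In Section \ref{SecAsympto}, we find impedances for which the response of the guide approximately sweeps a neighbourhood of the target. In Section \ref{SecResonators}, we replace the impedances by sound hard resonators. Our main result, Theorem \ref{MainThm}, is stated and proved in Section \ref{SecExact}. In Section \ref{SecBand}, we show that it cannot be extended to a band of frequencies (Theorem \ref{ThmBand}). Some comments and open questions close the paper.

\section{Setting}\label{SecSetting}

We call waveguide a connected open set $\Om\subset\R^d$, $d\ge2$, with Lipschitz boundary, which is the union of a bounded set and of finitely many (at least one) disjoint half-cylinders with bounded Lipschitz cross sections. We write the union of the half-cylinders as $\{(x,y)\in(0;+\infty)\times\Gamma\}$, where $\Gamma$ is the disjoint union of the cross sections. For $\lambda>0$, which we call the frequency, we study the problem
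\begin{equation}\label{Pb}
\begin{array}{|rcll}
\Delta u+\lambda u&=&0&\mbox{ in }\Om\\[2pt]
\partial_\nu u&=&0&\mbox{ on }\partial\Om,
\end{array}
\end{equation}
where $\nu$ is the outward unit normal. Solutions are understood in the weak sense and are in $\mH^1$ of every bounded part of $\Om$. Those in $\mL^2(\Om)$ form the space of trapped modes.

Let $0=\mu_1\le\mu_2\le\dots$ be the eigenvalues of the Neumann Laplacian in $\Gamma$, called thresholds, and let $(\varphi_l)$ be a corresponding real orthonormal basis. The components $\hat u_l(x):=\int_\Gamma u(x,y)\varphi_l(y)\,dy$ of a solution satisfy $\hat u_l''+(\lambda-\mu_l)\hat u_l=0$. Assume that $\lambda$ is not a threshold and let $N=N(\lambda)$ be the number of $l$ such that $\mu_l<\lambda$. The propagating modes are
\[
w_l^{\pm}(x,y)=\beta_l^{-1/2}e^{\pm i\beta_lx}\varphi_l(y),\qquad \beta_l:=\sqrt{\lambda-\mu_l},\qquad l=1,\dots,N.
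\]
Problem (\ref{Pb}) has solutions with the expansions
\begin{equation}\label{DefS}
u_l=w_l^-+\sum_{l'=1}^N \fs_{l'l}\,w_{l'}^++\dots,\qquad l=1,\dots,N,
\end{equation}
where the dots denote exponentially decaying terms. They are unique up to trapped modes. The scattering matrix $\fs(\Om,\lambda)=(\fs_{l'l})\in\Cplx^{N\times N}$ is uniquely defined, unitary and symmetric.

Let $B$ be an open ball centred at a point of $\partial\Om$. We say that a waveguide $\Om'$ is an \emph{indentation of $\Om$ in $B$} if
\[
\Om\subset\Om',\qquad \overline{\Om'\setminus\Om}\subset B,\qquad \Om'\mbox{ is homeomorphic to }\Om.
\]

It will be convenient to work with a real quantity instead of $\fs$. Until Section \ref{SecExact}, functions are real valued unless otherwise stated. We denote by $\Sym_n$ the space of real symmetric $n\times n$ matrices, with the operator norm. Fix $X>0$ such that $[X;+\infty)\times\Gamma$ is at positive distance from $B$, and set $D:=\Om\setminus([X;+\infty)\times\Gamma)$. We call \emph{target} a triple $(\lambda,n,Z)$ with $0<\lambda<\mu_{n+1}$ and $Z\in\Sym_n$. For $u,v\in\mH^1(D)$, we set $\ell(u):=(\hat u_1(X),\dots,\hat u_n(X))^{\top}$ and
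\[
\fa(u,v):=\int_D(\nabla u\cdot\nabla v-\lambda uv)+\sum_{l>n}\sqrt{\mu_l-\lambda}\ \hat u_l(X)\hat v_l(X)-Z\ell(u)\cdot\ell(v).
\]
This form is bounded and symmetric, and it is the sum of a coercive form and a compact one. For $f\in\R^n$, consider the problem
\begin{equation}\label{PbM}
\begin{array}{|l}
\mbox{Find }(u,g)\in\mH^1(D)\times\R^n\mbox{ such that }\ell(u)=f\mbox{ and}\\[2pt]
\fa(u,v)=g\cdot\ell(v)\qquad\forall v\in\mH^1(D).
\end{array}
\end{equation}
It expresses that $u$ extends to a solution of (\ref{Pb}) whose components of index $l>n$ decay, with $\ell(u)=f$ and $\ell(\partial_xu)=Zf+g$. Problem (\ref{PbM}) is Fredholm of index zero, so it is well-posed as soon as uniqueness holds. In this case we define the \emph{mismatch matrix} $M$ by $g=Mf$. Since $\fa$ is symmetric, we have $M\in\Sym_n$.

From now on we fix targets $(\lambda_j,n_j,Z_j)$, $j=1,\dots,m$, with distinct $\lambda_j$, and we set $k_j:=\sqrt{\lambda_j}$. We look for an indentation in which the $m$ mismatch matrices vanish.

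\section{Perturbation of the geometry}\label{SecPockets}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}
\fill[gray!35](-1.5,-0.9) rectangle (8.5,0);
\foreach \x in {0,1,2}{
\fill[gray!35](2.5*\x,-0.1) rectangle (2.5*\x+2,0.8);
\foreach \y in {0,1,2,3}{
\fill[gray!35](2.5*\x+0.5*\y+0.21,0.7) rectangle (2.5*\x+0.5*\y+0.29,1.7);
\fill[gray!35](2.5*\x+0.5*\y+0.12,1.6) rectangle (2.5*\x+0.5*\y+0.38,2.4);}
\draw[dashed](2.5*\x,0.8)--(2.5*\x+2,0.8);
\node at (2.5*\x+1,0.52){\small $\gamma_{\x}$};}
\node at (3.5,-0.5){\small $\Om$};
\draw[->](-2.6,0)--(-1.9,0) node[above]{\small $s$};
\draw[->](-2.6,0)--(-2.6,0.7) node[right]{\small $z$};
\end{tikzpicture}
\caption{The pockets and, on top of them, the resonators of Section \ref{SecResonators} (not to scale).\label{Fig}}
\end{figure}

\noindent Near the centre of $B$, in suitable Cartesian coordinates $(s,z)\in\R^{d-1}\times\R$, the set $\Om$ is the subgraph of a Lipschitz function. Replacing this function by its maximum with a small and steep truncated cone gives an indentation with a flat piece of wall. Therefore we may assume that $\Om$ coincides with $\{z<0\}$ in a cube $(-r_0;r_0)^d$ whose closure lies in $B$.

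Set $n_\ast:=\max_jn_j$. Fix $h\in(0;r_0/3)$ such that $k_jh<\pi/4$ for all $j$, and small enough for $(-r_0;r_0)^{d-1}$ to contain the pairwise disjoint closures of $n_\ast+1$ translates $\om_0,\dots,\om_{n_\ast}$ of the box
\[
\om:=(0;h)\times(0;2^{-1/4}h)^{d-2}.
\]
We add to $\Om$ the pockets $\om_a\times[0;h)$, $a=0,\dots,n_\ast$, and we call $D^0$ the new truncated domain. The bottoms of the pockets are the sets $\gamma_a:=\om_a\times\{h\}$, and $\gamma_\ast$ is their union (see Figure \ref{Fig}). For an impedance $q\in\mathscr{C}^0(\overline{\gamma_\ast})$, we consider the auxiliary problem
\begin{equation}\label{PbRobin}
\begin{array}{|l}
\mbox{Find }(u,g)\in\mH^1(D^0)\times\R^n\mbox{ such that }\ell(u)=f\mbox{ and}\\[2pt]
\displaystyle\fa(u,v)-\int_{\gamma_\ast}q\,uv\,ds=g\cdot\ell(v)\qquad\forall v\in\mH^1(D^0).
\end{array}
\end{equation}
It is also Fredholm of index zero. When it is well-posed, its mismatch matrix is denoted by $M(q)$.

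In this section and in the next one, we work with one target and we omit the index $j$. Set $\gamma:=\gamma_1\cup\dots\cup\gamma_n$ and $\mH_\gamma:=\{v\in\mH^1(D^0)\,|\,v=0\mbox{ on }\gamma\}$. We shall use twice the following unique continuation property: if $\Delta u+\lambda u=0$ in $D^0$ and $u=\partial_\nu u=0$ on some $\gamma_a$, then $u=0$. Indeed, the extension of $u$ by zero across $\gamma_a$ solves the Helmholtz equation and so is analytic.

\begin{lemma}\label{LemBackground}
There is $q^0\in\R$ such that the form $\fb(u,v):=\fa(u,v)-q^0\int_{\gamma_\ast\setminus\gamma}uv\,ds$ defines an isomorphism from $\mH_\gamma$ to its dual.
\end{lemma}
\begin{proof}
On the complexified space, these operators form an analytic family in $q^0\in\Cplx$ of Fredholm operators of index zero. Let $u$ be in the kernel for $q^0=i$. The imaginary part of $\fb(u,\overline u)=0$ gives $u=0$ on $\gamma_0$. Then $\partial_\nu u=iu=0$ on $\gamma_0$, and so $u=0$. By the analytic Fredholm theorem, every $q^0$ outside a discrete set is suitable.
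\end{proof}

We fix such a $q^0$ and we reduce (\ref{PbRobin}) to an equation on $\gamma$. Let $(\psi_\alpha)$, $\alpha\in\N^{d-1}$ with $\N=\{0,1,\dots\}$, be the orthonormal basis of $\mL^2(\om)$ made of the products of cosines which are eigenfunctions of the Neumann Laplacian. Their finite linear combinations will be called cosine polynomials. Set $\kappa_0:=0$ and, for $\alpha\ne0$,
\begin{equation}\label{DefKappa}
\kappa_\alpha:=\Big(\frac{\pi^2}{h^2}\big(\alpha_1^2+\sqrt2\,(\alpha_2^2+\dots+\alpha_{d-1}^2)\big)-\lambda\Big)^{1/2}>0.
\end{equation}
Define the selfadjoint operators $\Lambda$ and $J$ in $\mL^2(\om)$ by
\[
\Lambda\psi_\alpha=\kappa_\alpha\psi_\alpha,\qquad\qquad J\psi_\alpha=e^{-\kappa_\alpha h/4}\psi_\alpha.
\]
We use the same letters for their direct sums in $\mL^2(\gamma)\simeq\mL^2(\om)^n$. In both spaces, the inner product and the norm are written $(\cdot,\cdot)$ and $\|\cdot\|$.

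\begin{lemma}\label{LemReduction}
There are a bounded selfadjoint operator $E$ in $\mL^2(\gamma)$, a linear map $W:\R^n\to\mL^2(\gamma)$ and a matrix $K\in\Sym_n$ with the following properties.\\[3pt]
$i)$ If $q=q^0$ on $\gamma_\ast\setminus\gamma$, then the map $(u,g)\mapsto(\phi,g)$ with $\phi:=u|_\gamma$ is a bijection from the solutions of (\ref{PbRobin}) to the solutions in $\dom\Lambda\times\R^n$ of
\begin{equation}\label{Reduced}
(\Lambda-q)\phi=J(Wg-EJ\phi),\qquad\qquad Kg+W^\ast J\phi=f.
\end{equation}
$ii)$ Let $(\phi,g)\in\dom\Lambda\times\R^n$. If $\phi$ and $Wg-EJ\phi$ both vanish on $\gamma_a$ for some $a\in\{1,\dots,n\}$, then $\phi=0$ and $g=0$.
\end{lemma}
\begin{proof}
By separation of variables, the traces on $\gamma$ of the functions of $\mH^1(D^0)$ belong to $\dom\Lambda^{1/2}$. Let $\chi$ be a smooth function equal to zero for $z\le h/4$ and to one for $z\ge h/2$. For $\phi\in\dom\Lambda^{1/2}$ with coefficients $\phi_{a,\alpha}$ on $\gamma_a$, define $\mathscr{L}\phi\in\mH^1(D^0)$ by
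\[
\mathscr{L}\phi:=\chi(z)\sum_\alpha\phi_{a,\alpha}\,e^{-\kappa_\alpha(h-z)}\psi_\alpha(s)\quad\mbox{ in }\om_a\times(0;h),\quad a=1,\dots,n,
\]
and by zero elsewhere. Set $\mathscr{R}\phi:=-(\Delta+\lambda)\mathscr{L}\phi$. For $\alpha\neq0$, the coefficient of $\phi_{a,\alpha}\psi_\alpha$ in $\mathscr{R}\phi$ is $-(\chi''+2\kappa_\alpha\chi')e^{-\kappa_\alpha(h-z)}$, which vanishes for $z\ge h/2$. For $\alpha=0$ it is a bounded function. Since the $\psi_\alpha$ are orthonormal, we obtain
\begin{equation}\label{EstimR}
\|\mathscr{R}\phi\|_{\mL^2(D^0)}\le C\|J\phi\|,\qquad\quad\Big|\int_{D^0}\mathscr{R}\phi\,\mathscr{L}\phi'\Big|\le C\|J\phi\|\,\|J\phi'\|.
\end{equation}
Moreover, Green's formula gives $\fb(\mathscr{L}\phi,v)=(\Lambda^{1/2}\phi,\Lambda^{1/2}v|_\gamma)+\int_{D^0}v\,\mathscr{R}\phi$ for all $v\in\mH^1(D^0)$.

Let $G$ be the inverse of the isomorphism of Lemma \ref{LemBackground} and set $\mathscr{P}\phi:=\mathscr{L}\phi-G\mathscr{R}\phi$. This function has trace $\phi$ on $\gamma$ and satisfies $\fb(\mathscr{P}\phi,v)=0$ for $v\in\mH_\gamma$. Consequently,
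\[
\fb(\mathscr{P}\phi,\mathscr{P}\phi')=(\Lambda^{1/2}\phi,\Lambda^{1/2}\phi')+\int_{D^0}\big(\mathscr{R}\phi\,\mathscr{L}\phi'-\mathscr{R}\phi'\,G\mathscr{R}\phi\big),\qquad\ell(\mathscr{P}\phi)=-\ell(G\mathscr{R}\phi).
\]
By (\ref{EstimR}) and the density of the range of $J$, the last integral equals $(EJ\phi,J\phi')$ for a bounded selfadjoint $E$, and we have $\ell(\mathscr{P}\phi)=W^\ast J\phi$ for some $W$. Finally, let $u_g\in\mH_\gamma$ be the image by $G$ of the functional $g\cdot\ell$, and set $Kg:=\ell(u_g)$.

Any $u,v\in\mH^1(D^0)$ decompose uniquely as $u=u^0+\mathscr{P}\phi$, $v=v^0+\mathscr{P}\phi'$ with $u^0,v^0\in\mH_\gamma$, and then
\begin{equation}\label{Split}
\fb(u,v)-g\cdot\ell(v)=\fb(u^0-u_g,v^0)+(\Lambda^{1/2}\phi,\Lambda^{1/2}\phi')-(Wg-EJ\phi,J\phi').
\end{equation}
Problem (\ref{PbRobin}) requires this quantity to equal $(q\phi,\phi')$ for all $v^0$, $\phi'$. This amounts to $u^0=u_g$ together with the first equation of (\ref{Reduced}), which forces $\phi\in\dom\Lambda$. The second equation of (\ref{Reduced}) is then $\ell(u)=f$. This proves $i)$.

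Under the assumption of $ii)$, set $u:=u_g+\mathscr{P}\phi$. By (\ref{Split}), we have $\fb(u,v)=g\cdot\ell(v)$ for all $v$ vanishing on $\gamma\setminus\gamma_a$. Hence $u$ solves the Helmholtz equation with $u=\partial_\nu u=0$ on $\gamma_a$. We deduce that $u=0$, and then that $\phi=0$ and $g=0$.
\end{proof}

The next lemma provides profiles whose couplings with the guide and with each other are prescribed. We denote by $(e_a)$ the canonical basis of $\R^n$, and we extend by zero to $\gamma$ the functions defined on $\gamma_a$.

\begin{lemma}\label{LemProfiles}
For $a=1,\dots,n$, there are a finite dimensional space $V_a$ of cosine polynomials on $\gamma_a$ and an affine map $\zeta_a:\Sym_n\to V_a$ such that, for all $p\in\Sym_n$,
\begin{equation}\label{Profiles}
W^\ast J\zeta_a(p)=e_a,\qquad\qquad(EJ\zeta_b(p),J\zeta_a(p))=p_{ab}\quad\mbox{ for }b\ne a.
\end{equation}
\end{lemma}
\begin{proof}
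Suppose that $V_b$, $\zeta_b$ are constructed for $b<a$ and set $V:=V_1\oplus\dots\oplus V_{a-1}$ (so $V=\{0\}$ if $a=1$). To a cosine polynomial $\zeta$ on $\gamma_a$, associate the pair made of the vector $W^\ast J\zeta$ and of the functional $V\ni\phi\mapsto(EJ\phi,J\zeta)$. This linear map is onto $\R^n\times V^\ast$. Otherwise there would be a non zero $(g,\phi)\in\R^n\times V$ with $(Wg-EJ\phi,J\zeta)=0$ for all such $\zeta$. Then $Wg-EJ\phi$ and $\phi$ would vanish on $\gamma_a$, which contradicts Lemma \ref{LemReduction} $ii)$.

Choose a space $V_a$ on which this map is bijective, and define $\zeta_a(p)\in V_a$ by
\[
W^\ast J\zeta_a(p)=e_a,\qquad\quad(EJ\phi,J\zeta_a(p))=p_{ab}\;e_b\cdot W^\ast J\phi\qquad\forall\phi\in V_b,\ b<a.
\]
It is affine in $p$. Taking $\phi=\zeta_b(p)$ gives (\ref{Profiles}) for $b<a$. The case $b>a$ follows from the symmetry of $E$ and $p$.
\end{proof}

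\section{Asymptotic behaviour for large impedances}\label{SecAsympto}

A large constant impedance supports surface waves which oscillate rapidly along $\gamma_a$ and are almost trapped. We first show that a slight modulation of the impedance makes such a wave radiate with any prescribed profile, while the rest of the field only sees a Dirichlet condition.

\begin{lemma}\label{LemSurface}
Let $\zeta$ range in a bounded subset of a finite dimensional space of cosine polynomials on $\om$, and let $t$ range in a bounded interval. For every large integer $R$, there is $q_R(\zeta,t)\in\mathscr{C}^0(\overline\om)$, depending continuously on $(\zeta,t)$, with the following properties. The operator $\Lambda-q_R$ has an eigenfunction $\xi$ with eigenvalue $t/\|\xi\|^2$, and it is invertible on $\xi^\perp$. If $Q$ denotes this inverse, extended by $Q\xi=0$, then, uniformly in $(\zeta,t)$,
\[
\|J\xi-J\zeta\|+\|JQJ\|=O(R^{-1}).
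\]
\end{lemma}
\begin{proof}
Write $\kappa$, $\psi$ for $\kappa_\alpha$, $\psi_\alpha$ with $\alpha=(R,0,\dots,0)$. Thus $\psi=(2/|\om|)^{1/2}\cos(R\pi s_1/h)$ and $\kappa\sim\pi R/h$.\\[4pt]
$\star$ \emph{Spectral gap.} For any other $\alpha\ne0$, formula (\ref{DefKappa}) gives $\kappa_\alpha^2-\kappa^2=(\pi/h)^2(A+\sqrt2A')$, where $A\ge-R^2$ and $A'\ge0$ are integers which are not both zero. If $|A+\sqrt2A'|\le1$, then $|A-\sqrt2A'|\le2R^2+3$. Since $A^2-2A'^2$ is a non zero integer, we get $|A+\sqrt2A'|\ge(2R^2+3)^{-1}$ in all cases. Hence $\kappa$ is a simple eigenvalue of $\Lambda$, at distance at least $\delta:=cR^{-3}$ from the rest of the spectrum, with $c>0$ independent of $R$.

Let $Q^0$ be the inverse of $\Lambda-\kappa$ on $\psi^\perp$, extended by $Q^0\psi=0$. Separating the indices with $\kappa_\alpha\le\kappa/2$ from the others, we find
\begin{equation}\label{EstimQ0}
\|JQ^0J\|\le\max(2/\kappa,\ e^{-\kappa h/4}/\delta)=O(R^{-1}).
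\end{equation}
$\star$ \emph{Modulation.} Set $\eps:=R^{-8}$ and $H:=\eps|\om|\,\zeta\psi$. We have $\|H\|_{\mL^\infty}=O(\eps)$ and
\begin{equation}\label{Hpsi}
H\psi=\eps\zeta+\eps\zeta\cos(2R\pi s_1/h).
\end{equation}
On the circle $|\varsigma-\kappa|=\delta/2$ of the complex plane, $\|(\Lambda-\varsigma)^{-1}\|\le2/\delta$. Since $\eps/\delta\to0$, we can expand $(\Lambda+H-\varsigma)^{-1}$ there in Neumann series. Therefore $\Lambda+H$ has exactly one eigenvalue $\kappa'=\kappa+O(\eps)$ inside the circle. It is simple, and the corresponding spectral projector $\Pi$ satisfies
\begin{equation}\label{Proj}
\Pi\psi=\psi-Q^0H\psi+O(\eps^2/\delta^2).
\end{equation}
We define
\[
\xi:=\frac{\kappa}{\eps}\,\Pi\psi,\qquad\kappa'':=\kappa'-\frac{t}{\|\xi\|^2}=\kappa+O(\eps),\qquad q_R:=\kappa''-H.
\]
These quantities are continuous in $(\zeta,t)$, and $(\Lambda-q_R)\xi=t\,\xi/\|\xi\|^2$. The other eigenvalues of $\Lambda+H$ lie outside the circle, so $Q$ is well defined.\\[4pt]
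$\star$ \emph{Estimates.} From (\ref{Hpsi}) and (\ref{Proj}), we get
\[
J\xi=\frac{\kappa}{\eps}J\psi-\kappa JQ^0\zeta-\kappa JQ^0\big(\zeta\cos(2R\pi s_1/h)\big)+O(\kappa\eps/\delta^2).
\]
The remainder is $O(R^{1-8+6})=O(R^{-1})$. For $R$ large, the first and third terms involve only indices with $\alpha_1\ge R$, so the factor $J$ makes them exponentially small. Since $\zeta$ involves a fixed finite set of indices, we have $-\kappa Q^0\zeta=\zeta+O(R^{-1})$. This proves the estimate for $J\xi$. Finally, integrating on the same circle, we can write
\[
Q=\frac{1}{2i\pi}\oint\frac{(\Lambda+H-\varsigma)^{-1}}{\varsigma-\kappa''}\,d\varsigma,\qquad\quad Q^0=\frac{1}{2i\pi}\oint\frac{(\Lambda-\varsigma)^{-1}}{\varsigma-\kappa}\,d\varsigma.
\]
This yields $\|Q-Q^0\|=O(\eps/\delta^2)=O(R^{-2})$, and we conclude with (\ref{EstimQ0}).
\end{proof}

\begin{proposition}\label{PropImpedance}
There are $\rho>0$ and a continuous map $p\mapsto q(\cdot,p)\in\mathscr{C}^0(\overline{\gamma_\ast})$, defined on the ball $P:=\{p\in\Sym_n\,|\,\|p\|\le\rho\}$, such that for all $p\in P$, Problem (\ref{PbRobin}) with $q=q(\cdot,p)$ is well-posed and
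\[
\|M(q(\cdot,p))-p\|\le\rho/2.
\]
\end{proposition}
\begin{proof}
Choose $\rho>0$ with $\rho\|K\|\le1/5$. For $p\in P$, let $\zeta_a=\zeta_a(p)$ be given by Lemma \ref{LemProfiles} and set $t_a:=p_{aa}-(EJ\zeta_a,J\zeta_a)$. We take $q=q_R(\zeta_a,t_a)$ on $\gamma_a$, $a=1,\dots,n$, and $q=q^0$ on $\gamma_\ast\setminus\gamma$. Let $\xi_a$ be the eigenfunctions of Lemma \ref{LemSurface}, and let $Q$ now denote the direct sum of the corresponding partial inverses.

For $F\in\mL^2(\gamma)$, the solutions of $(\Lambda-q)\phi=JF$ are the functions $\phi=\sum_ac_a\xi_a+QJF$ where $c\in\R^n$ satisfies $t_ac_a=(F,J\xi_a)$ for all $a$. We apply this with $F=Wg-EJ\phi$. Then (\ref{Reduced}) is equivalent to the following system for $(F,g,c)\in\mL^2(\gamma)\times\R^n\times\R^n$:
\begin{equation}\label{System}
\begin{array}{|rcl}
F-Wg+E\Phi&=&0\\[2pt]
(F,J\xi_a)-t_ac_a&=&0,\quad a=1,\dots,n\\[2pt]
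Kg+W^\ast\Phi&=&f,
\end{array}\qquad\mbox{ with }\ \Phi:=\sum_{b=1}^nc_bJ\xi_b+JQJF.
\end{equation}
The left hand side defines a bounded operator. By Lemma \ref{LemSurface}, as $R\to+\infty$ it converges in norm, uniformly in $p\in P$, to the operator obtained by replacing $J\xi_a$ by $J\zeta_a$ and $JQJ$ by zero.

In the limit system, we eliminate $F$ with the first line. Thanks to (\ref{Profiles}) and to the choice of $t_a$, there remains
\[
g-pc=0,\qquad\qquad Kg+c=f.
\]
Since $\|Kp\|\le1/5$, the limit operator is invertible, and its inverse is bounded uniformly on the compact set $P$. Thus for $R$ large, (\ref{PbRobin}) is well-posed for all $p\in P$ and, uniformly on $P$,
\begin{equation}\label{LimitM}
\lim_{R\to+\infty}M(q(\cdot,p))=p\,(\Id+Kp)^{-1}.
\end{equation}
As $\|p(\Id+Kp)^{-1}-p\|\le\rho/4$, it suffices to fix $R$ large enough.
\end{proof}

\begin{remark}
Formula (\ref{LimitM}) is a matrix counterpart of the M\"obius transform which describes the Fano resonance in \cite{ChNa18,ChNa20}. The scalar detuning is replaced by a full symmetric matrix $p$. This is why we sweep an open set of matrices instead of a circle.
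\end{remark}

\section{From impedances to sound hard resonators}\label{SecResonators}

We apply Proposition \ref{PropImpedance} to each target. This gives radii $\rho_j$, balls $P_j$ and impedances $q_j$. From now on, $p=(p_1,\dots,p_m)$ ranges in the compact convex set $\mathbb{P}:=P_1\times\dots\times P_m$, and we set $M_j^0(p):=M(q_j(\cdot,p_j))$. We build a single geometry which imitates $q_j$ at the frequency $\lambda_j$ for every $j$. In this section, we shift $z$ so that $\gamma_\ast\subset\{z=0\}$.

For $\tau\in(0;1)$, define
\[
Y_j(\tau):=\frac{k_j(1+\tau)\tan(k_jh)}{\tau-\tau_j},\qquad\mbox{ where }\tau_j:=\tan^2(k_jh).
\]
The numbers $\tau_j$ are distinct and lie in $(0;1)$. Set $\theta_0:=\min_j\tau_j/(16m)$.

\begin{lemma}\label{LemTheta}
For $l=1,\dots,m$, there are numbers $\tau_l^\pm\in(\tau_l/2;1)\setminus\{\tau_1,\dots,\tau_m\}$ and continuous functions $\theta_l^\pm:\overline{\gamma_\ast}\times\mathbb{P}\to(\theta_0/2;2\theta_0)$ such that
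\begin{equation}\label{Theta}
\sum_{l=1}^m\sum_\pm Y_j(\tau_l^\pm)\,\theta_l^\pm(s,p)=q_j(s,p_j),\qquad j=1,\dots,m.
\end{equation}
\end{lemma}
\begin{proof}
Take $\tau_l^\pm:=\tau_l\pm\delta$ with $\delta>0$, and $\theta_l^-:=\theta_0$. As $\delta\to0$, the matrices $(\pm\delta\,Y_j(\tau_l^\pm))_{j,l}$ both tend to the same invertible diagonal matrix. Multiplying (\ref{Theta}) by $\delta$, we see that for $\delta$ small this system determines continuous functions $\theta_l^+$, which tend to $\theta_0$ uniformly as $\delta\to0$.
\end{proof}

Let $\eta\in(0;h)$ be the inverse of an integer. Divide each $\gamma_a$ into cells which are translates of $\eta\,\om$. Cut each cell along $s_1$ into $2m$ equal compartments, labelled by the pairs $(l,\pm)$. In a compartment with label $(l,\pm)$ and centre $s_\sigma$, let $\sigma\subset\sigma'$ be the two boxes which are homothetic to the compartment with respect to $s_\sigma$ and satisfy
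\[
|\sigma|=\theta_l^\pm(s_\sigma,p)\,|\eta\,\om|,\qquad\qquad|\sigma|/|\sigma'|=\tau_\sigma:=\tau_l^\pm.
\]
By the choice of $\theta_0$, the box $\sigma'$ fills at most half of the compartment. We attach there the resonator
\[
O_\sigma:=\big(\sigma\times[0;h]\big)\cup\big(\sigma'\times(h;2h)\big),
\]
made of a neck and of a chamber. Doing this in all compartments, we obtain a waveguide $\Om^\eta_p$, with truncated domain $D^\eta_p$. The resonators have disjoint closures contained in $B$, and the boundary is Lipschitz. Moreover, each box has been glued along a single $(d-1)$-dimensional box of the wall, which does not change the topology. Hence $\Om^\eta_p$ is an indentation of $\Om$ in $B$. The Neumann condition is now imposed on the whole wall.

\begin{proposition}\label{PropHomog}
For $\eta$ small enough, for all $p\in\mathbb{P}$ and $j=1,\dots,m$, Problem (\ref{PbM}) in $D^\eta_p$ with the target $(\lambda_j,n_j,Z_j)$ is well-posed. Its mismatch matrix $M_j^\eta(p)$ is continuous in $p$, and $M_j^\eta\to M_j^0$ uniformly on $\mathbb{P}$ as $\eta\to0$.
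\end{proposition}
\begin{proof}
Fix $j$ and write $k=k_j$, $\lambda=\lambda_j$. Consider sequences $\eta\to0$, $p\to p^\star$, $f\to f^\star$ and corresponding solutions $(u,g)$ of (\ref{PbM}) in $D^\eta_p$ such that $\|u\|_{\mH^1(D^\eta_p)}+|g|$ is bounded. We omit the index of the sequences. After extraction, $g\to g^\star$ and $u\to u^\star$ weakly in $\mH^1(D^0)$, hence strongly in $\mL^2(D^0)$ and in $\mL^2(\gamma_\ast)$. Below, the constants are independent of $\eta$, $p$ and $\sigma$.\\[4pt]
$\star$ \emph{Step 1: one resonator.} Let $U_\sigma(z)$ be the mean of $u$ over the section of $O_\sigma$ at height $z$. Take test functions which depend only on $z$ in $O_\sigma$, and which vanish at $z=0$ and outside $O_\sigma$. We find
\[
U_\sigma''+\lambda U_\sigma=0\ \mbox{ in }(0;h)\cup(h;2h),\qquad\tau_\sigma U_\sigma'(h^-)=U_\sigma'(h^+),\qquad U_\sigma'(2h)=0.
\]
Integrating the equation gives
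\begin{equation}\label{Flux}
\lambda\int_{O_\sigma}u=|\sigma|\,U_\sigma'(0).
\end{equation}
The jump $e_\sigma:=U_\sigma(h^-)-U_\sigma(h^+)$ is the difference between the means over $\sigma$ and over $\sigma'$ of the trace of $u$ at $z=h^+$. The sides of $\sigma'\times(h;h+\eta)$ are comparable to $\eta$. The scaled trace and Poincar\'e inequalities in this box yield $|\sigma|e_\sigma^2\le C\eta\|\nabla u\|^2_{\mL^2(O_\sigma)}$. Therefore
\begin{equation}\label{Jump}
\sum_\sigma|\sigma|\,e_\sigma^2\le C\eta,\qquad\qquad\sum_\sigma|\sigma|\,|e_\sigma|\le C\eta^{1/2}.
\end{equation}
In the chamber, $U_\sigma=A\cos(k(2h-z))$ for some $A\in\R$. Solving the equation in the neck, we obtain
\[
\begin{array}{lcl}
U_\sigma(0)&=&A\,\big(\cos^2(kh)-\tau_\sigma^{-1}\sin^2(kh)\big)+e_\sigma\cos(kh),\\[3pt]
U_\sigma'(0)&=&A\,k\,(1+\tau_\sigma^{-1})\sin(kh)\cos(kh)+e_\sigma k\sin(kh).
\end{array}
\]
The ratio $\tau_\sigma$ takes finitely many values, all different from $\tan^2(kh)$. Hence
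\begin{equation}\label{Admittance}
U_\sigma'(0)=Y_j(\tau_\sigma)\,U_\sigma(0)+O(|e_\sigma|),\qquad\quad\sup|U_\sigma|\le C(|U_\sigma(0)|+|e_\sigma|).
\end{equation}
$\star$ \emph{Step 2: the limit problem.} Let $v\in\mathscr{C}^\infty(\overline{D^0})$ and set $v_\sigma:=v(s_\sigma,0)$. Choose cut-off functions $\chi_\sigma$ with $0\le\chi_\sigma\le1$ and $|\nabla\chi_\sigma|\le C/\eta$, which are equal to one on $\sigma\times\{0\}$ and supported in the product of the compartment by $(-\eta;0]$. Define $v^\eta\in\mH^1(D^\eta_p)$ by
\[
v^\eta:=v+\sum_\sigma\chi_\sigma\,(v_\sigma-v)\ \mbox{ in }D^0,\qquad\qquad v^\eta:=v_\sigma\ \mbox{ in }O_\sigma.
\]
In $D^0$, the function $v^\eta-v$ and its gradient are bounded and supported in a set of measure $O(\eta)$. Thus $v^\eta\to v$ in $\mH^1(D^0)$. We test (\ref{PbM}) with $v^\eta$. By (\ref{Flux})--(\ref{Admittance}), the contribution of the resonators to $\fa(u,v^\eta)$ is
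\[
-\lambda\sum_\sigma v_\sigma\int_{O_\sigma}u=-\int_{\gamma_\ast}u\,\Big(\sum_\sigma Y_j(\tau_\sigma)\,v_\sigma\mathbf{1}_\sigma\Big)\,ds+O(\eta^{1/2}).
\]
The function in parentheses is uniformly bounded. By (\ref{Theta}), its mean on each cell is uniformly close to that of $q_j(\cdot,p_j^\star)\,v$. So it converges weakly to $q_j(\cdot,p_j^\star)\,v$ in $\mL^2(\gamma_\ast)$. Passing to the limit and using the density of smooth functions, we see that $(u^\star,g^\star)$ solves (\ref{PbRobin}) with $q=q_j(\cdot,p^\star_j)$ and $f=f^\star$.\\[4pt]
$\star$ \emph{Step 3: stability and convergence.} We claim that for $\eta$ small and all $p\in\mathbb{P}$, every solution of (\ref{PbM}) in $D^\eta_p$ satisfies
\begin{equation}\label{Stab}
\|u\|_{\mH^1(D^\eta_p)}+|g|\le C|f|.
\end{equation}
If not, there are sequences as above for which the left hand side equals one and $f^\star=0$. Step 2 and Proposition \ref{PropImpedance} give $u^\star=0$ and $g^\star=0$. Combining the Poincar\'e inequality in the sections of the resonators with (\ref{Jump}) and (\ref{Admittance}), we get
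\[
\sum_\sigma\|u\|^2_{\mL^2(O_\sigma)}\le C\eta^2+C\sum_\sigma|\sigma|\big(U_\sigma(0)^2+e_\sigma^2\big)\le C\eta+C\|u\|^2_{\mL^2(\gamma_\ast)}\to0.
\]
Thus $\|u\|_{\mL^2(D^\eta_p)}\to0$. Taking $v=u$ in (\ref{PbM}) then gives
\[
\|\nabla u\|^2_{\mL^2(D^\eta_p)}\le\lambda\|u\|^2_{\mL^2(D^\eta_p)}+(Z_jf+g)\cdot f\to0,
\]
which contradicts the normalization. This proves (\ref{Stab}), and so well-posedness. By (\ref{Stab}), Step 2 applies with a fixed $f$. It shows that $M_j^\eta(p)\to M_j^0(p^\star)$ whenever $\eta\to0$ and $p\to p^\star$. Since $\mathbb{P}$ is compact and $M^0_j$ is continuous, the convergence is uniform.\\[4pt]
$\star$ \emph{Step 4: continuity.} Fix $\eta$ and let $p\to p^\star$. Each resonator of $D^\eta_p$ is the image of the corresponding resonator of $D^\eta_{p^\star}$ by a dilation in $s$, centred at $s_\sigma$, whose ratio tends to one. Cutting off these dilations smoothly near the resonators, we obtain diffeomorphisms from $D^\eta_{p^\star}$ to $D^\eta_p$ which preserve $z$, are the identity outside $B$ and tend to the identity in $\mathscr{C}^1$. After this change of variables, the operator of (\ref{PbM}) converges in norm. Hence $M_j^\eta(p)\to M_j^\eta(p^\star)$.
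\end{proof}

\section{Exact realization of the scattering matrix}\label{SecExact}

All the results so far are approximate. However, they hold uniformly on a full ball of parameters, and this is enough to reach the targets exactly.

\begin{proposition}\label{PropExact}
For any targets $(\lambda_j,n_j,Z_j)$, $j=1,\dots,m$, with distinct $\lambda_j$, there is an indentation of $\Om$ in $B$ in which the $m$ problems (\ref{PbM}) are well-posed and have zero mismatch matrices.
\end{proposition}
\begin{proof}
By Propositions \ref{PropImpedance} and \ref{PropHomog}, we can fix $\eta$ such that $\|M_j^\eta(p)-p_j\|\le\rho_j$ for all $p\in\mathbb{P}$ and all $j$. Then $p\mapsto(p_j-M_j^\eta(p))_{j=1,\dots,m}$ is a continuous map from $\mathbb{P}$ to itself. By Brouwer's theorem, it has a fixed point $p$. In $\Om^\eta_p$, we have $M^\eta_j(p)=0$ for all $j$.
\end{proof}

\begin{theorem}\label{MainThm}
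Let $\Om\subset\R^d$, $d\ge2$, be a waveguide and let $B$ be any ball centred on $\partial\Om$. Let $\lambda_1,\dots,\lambda_m$ be distinct positive numbers which are not thresholds. For each $j$, let $S_j$ be a unitary symmetric matrix of size $N(\lambda_j)$ and let $r_j\ge0$ be an integer. Then there is an indentation $\Om'$ of $\Om$ in $B$ such that, for $j=1,\dots,m$,
\[
\fs(\Om',\lambda_j)=S_j
\]
and the space of trapped modes of $\Om'$ at the frequency $\lambda_j$ has dimension exactly $r_j$.
\end{theorem}
\begin{proof}
We translate the data into targets. Fix $j$, omit it in the notation and set $\beta:=\mathrm{diag}(\beta_1,\dots,\beta_N)$. According to (\ref{DefS}), we want the propagating components of the scattering solutions to be the columns of
\[
\mathcal{U}(x):=\beta^{-1/2}\big(e^{-i\beta x}+e^{i\beta x}S\big)=\beta^{-1/2}(\Id+S(x))\,e^{-i\beta x},\qquad S(x):=e^{i\beta x}Se^{i\beta x}.
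\]
The function $x\mapsto\det(\Id+S(x))$ is entire and tends to one as $x\to+i\infty$, so its zeros are isolated. Therefore we can choose the abscissa $X$ of Section \ref{SecSetting} such that $\mathcal{U}(X)$ is invertible for each of the $m$ frequencies. Set
\[
Z^{\mathrm{pr}}:=\mathcal{U}'(X)\,\mathcal{U}(X)^{-1}=-i\beta^{1/2}(\Id-S(X))(\Id+S(X))^{-1}\beta^{1/2}.
\]
This matrix is hermitian because $S(X)$ is unitary, and symmetric because $S(X)$ is symmetric. Hence it belongs to $\Sym_N$. We define the target by
\[
n:=N+r,\qquad\qquad Z:=\mathrm{diag}\Big(Z^{\mathrm{pr}},-\sqrt{\mu_{N+1}-\lambda},\dots,-\sqrt{\mu_n-\lambda}\,\Big).
\]
Let $\Om'$ be given by Proposition \ref{PropExact} for these $m$ targets.

Let $\mathscr{X}$ be the space of complex solutions of (\ref{Pb}) in $\Om'$ whose components of index $l>n$ decay. Since (\ref{PbM}) is well-posed, the map $\ell:\mathscr{X}\to\Cplx^n$ is bijective. Since the mismatch matrix vanishes, we have
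\begin{equation}\label{DtN}
\ell(\partial_xu)=Z\ell(u)\qquad\forall u\in\mathscr{X}.
\end{equation}
The last $r$ lines of (\ref{DtN}) show that the components of index $N+1,\dots,n$ of any $u\in\mathscr{X}$ decay as well.

For $l\le N$, take $u\in\mathscr{X}$ such that $\ell(u)=(\mathcal{U}(X)e_l,0)$. By (\ref{DtN}), its first $N$ components have the same Cauchy data at $x=X$ as $\mathcal{U}(x)e_l$. They solve the same differential equations, so they coincide with $\mathcal{U}(x)e_l$. Thus $u$ has the expansion (\ref{DefS}) with the coefficients of $S$. This proves that $\fs(\Om',\lambda)=S$.

Finally, a trapped mode belongs to $\mathscr{X}$ and its first $N$ components are zero. Conversely, if $u\in\mathscr{X}$ and $\ell(u)\in\{0\}\times\Cplx^r$, then (\ref{DtN}) shows that the first $N$ components of $u$ vanish identically, so that $u\in\mL^2(\Om')$. The space of trapped modes is therefore $\ell^{-1}(\{0\}\times\Cplx^r)$, which has dimension $r$.
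\end{proof}

\noindent Let us describe some consequences. For a waveguide with two branches, we order the modes branch by branch and write
\[
\fs=\left(\begin{array}{cc}\mathcal{R}_+&\mathcal{T}^{\top}\\\mathcal{T}&\mathcal{R}_-\end{array}\right).
\]
All the properties below hold exactly, and at all the frequencies $\lambda_1,\dots,\lambda_m$ at once.\\[4pt]
$\star$ With $S_j=\Id$, we get $\mathcal{T}=0$. Every incident field is completely backscattered, although nothing obstructs the guide. This is the multimode version of the mirror effect of \cite{ChNa20}.\\[4pt]
$\star$ Suppose that $\Om$ is a straight guide containing an obstacle. Taking for $S_j$ the scattering matrices of the empty guide, we cloak the obstacle for all incident modes. We can equally make it look like any other obstacle.\\[4pt]
$\star$ If the two branches carry the same number of modes, we can impose $\mathcal{R}_\pm=0$ and take for $\mathcal{T}$ any unitary matrix. This gives all perfect mode converters.\\[4pt]
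$\star$ With $S_j=\fs(\Om,\lambda_j)$ and $r_j\ge1$, we create embedded eigenvalues with prescribed positions and multiplicities, without changing the scattering matrices at these frequencies.

\section{Obstruction on a band of frequencies}\label{SecBand}

We now show that Theorem \ref{MainThm} does not extend to bounded infinite sets of frequencies. In this section, $(x,y)\in\R\times\R^{d-1}$ are global coordinates. We assume that $\Om$ coincides for $|x|\ge L$ with a cylinder $\R\times\Gamma_0$, where $\Gamma_0$ is connected, and that $\Om\cap\{|x|<L\}$ is bounded. For $\lambda=k^2$, let $u$ be the solution generated by the plane wave $e^{ikx}$ coming from $-\infty$. Let $T(k)$ be the coefficient of $e^{ikx}$ in $u$ for $x>L$. Invisibility requires $T(k)=1$ and the mirror effect requires $T(k)=0$.

\begin{theorem}\label{ThmBand}
$i)$ The equation $T(k)=0$ has finitely many solutions in each bounded interval of $(0;+\infty)$. The same is true for the equation $T(k)=1$, unless $\Om=\R\times\Gamma_0$.\\[3pt]
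$ii)$ Assume that the axial component $\nu_x$ of the normal is not almost everywhere zero on $\partial\Om\setminus\overline B$. Then there is $C>0$, depending only on $\Om$ and $B$, such that the coefficient $T$ of any indentation of $\Om$ in $B$ satisfies
\[
\int_{\{k>0\,:\,|T(k)-1|\le\eps\}}\frac{dk}{1+k^2}\le C\eps\qquad\forall\eps>0.
\]
\end{theorem}

\noindent The proof uses complex frequencies, which is the usual way to exploit causality in cloaking (see \cite{Hash12,CaMi17}), together with a weighted identity of Agmon type. It was shown in \cite{BoCN18} that $T(k)\neq1$ for small $k$ when $\Om$ is not straight. Combined with analyticity, this gives another proof of the second assertion of $i)$.

\begin{proof}
$\star$ \emph{Analyticity.} Truncate the guide and impose the radiation condition with the Dirichlet-to-Neumann operator of symbols $i\beta_l$, where $\beta_l=\sqrt{k^2-\mu_l}$ has positive imaginary part for $\Im m\,k>0$. We obtain a holomorphic family of Fredholm operators of index zero. It is invertible for $\Im m\,k>0$ because then $k^2\notin[0;+\infty)$. Thus $T$ is holomorphic in the upper half-plane.

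Near any $k_0\ge0$, the family extends holomorphically in the variable $k-k_0$, or in the variable $\sqrt{k^2-k_0^2}$ if $k_0^2$ is a positive threshold. By the analytic Fredholm theorem, $T$ is meromorphic in this variable. Hence the physical coefficient is the boundary value of $T$ outside a discrete set. Moreover, if $T$ takes the same value at infinitely many points of a bounded interval, then it is constant.\\[4pt]
$\star$ \emph{An identity.} For $\Im m\,k>0$, set $w:=e^{-ikx}u$. We have $\Im m\,\beta_l>\Im m\,k$ whenever $\mu_l>0$. So $w-1$ decays exponentially at $-\infty$ and $w-T$ decays exponentially at $+\infty$, together with their gradients. Multiply the equation by $e^{-ikx}\overline w$, integrate by parts in a truncated guide and let the truncation go to infinity. This gives
\[
\int_\Om|\nabla w|^2+2k\int_\Om\Im m\,(\overline w\,\partial_xw)=ik\,|\Gamma_0|\,(|T|^2-1).
\]
Dividing by $k$ and taking the imaginary part, we obtain
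\begin{equation}\label{Agmon}
|\Gamma_0|\,(1-|T(k)|^2)=\frac{\Im m\,k}{|k|^2}\int_\Om|\nabla w|^2.
\end{equation}
In particular, $|T|\le1$ in the upper half-plane.\\[4pt]
$\star$ \emph{Proof of $i)$.} It suffices to examine $T(i)$. For $k=i$, the function $u$ is real, solves $\Delta u=u$, and $u-e^{-x}$ is in $\mH^1$ of the left branch. At the points where $u<0$, we have $e^{-x}\le|u-e^{-x}|$. It follows that the negative part of $u$ belongs to $\mH^1(\Om)$. Using it as a test function, we find $u\ge0$. For $x>L$, the mean of $u$ on the cross section is $T(i)e^{-x}$. If $T(i)$ were zero, $u$ would vanish for $x>L$, and so everywhere, which is absurd.

If $T(i)=1$, then (\ref{Agmon}) gives $u=e^{-x}$. The Neumann condition then imposes $\nu_x=0$ almost everywhere on $\partial\Om$. This means that $\partial_x\mathbf{1}_\Om=0$, that is $\Om=\R\times\Gamma_0$.\\[4pt]
$\star$ \emph{Proof of $ii)$.} By assumption, there is $\chi\in\mathscr{C}^\infty_0(\R^d\setminus\overline B)$ such that $\int_\Om\partial_x\chi=1$. Increase $L$ so that $B$ and the support of $\chi$ lie in $\{|x|<L\}$, and set $D_1:=\Om\cap\{|x|<L+1\}$. Let $\Om'$ be an indentation, with coefficient $T$, and let $w=e^xu$ correspond to $k=i$ in $\Om'$. Testing the equation with $e^x\chi$ yields
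\[
1=\int_{D_1}\big(\nabla w\cdot\nabla\chi+\chi\,\partial_xw-(w-1)\,\partial_x\chi\big)\le C\|w-1\|_{\mH^1(D_1)}.
\]
For $x<-L$, the mean of $w-1$ on the cross section is a multiple of $e^{2x}$. It is therefore equal to half the mean of $\partial_xw$. Hence the Poincar\'e inequality in the fixed domain $D_1$ gives $\|w-1\|_{\mH^1(D_1)}\le C\|\nabla w\|_{\mL^2(D_1)}$. Using (\ref{Agmon}) in $\Om'$, we deduce that $1-T(i)\ge c$, where $c>0$ is independent of $\Om'$.

The function $\Theta:=\Re e\,\big(\eps/(\eps+1-T)\big)$ is harmonic in the upper half-plane, with $0\le\Theta\le1$. Moreover, $\Theta\ge1/2$ at the points where $|T-1|\le\eps$. The Poisson formula gives
\[
\frac{1}{2\pi}\int_{\{k>0\,:\,|T(k)-1|\le\eps\}}\frac{dk}{1+k^2}\le\Theta(i)\le\frac{\eps}{c}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

We have shown that at finitely many frequencies, unitarity and symmetry are the only constraints on the scattering matrices of a sound hard waveguide, even when the geometry is imposed outside an arbitrarily small ball. In the proof of Theorem \ref{MainThm}, the part of the guide located outside $B$ enters only through the symmetry of the real form $\fa$, the G\aa rding inequality and unique continuation. The theorem therefore also holds in presence of non absorbing penetrable obstacles, that is for the equation $\Delta u+\lambda(1+\varrho)u=0$ with $\varrho$ real, bounded and compactly supported away from $\overline B$.

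Several questions remain open. Our construction is not quantitative, and the resonators may be extremely thin and numerous. It would be useful to estimate the complexity needed for a given size of $B$, as well as the effect of losses. We did not treat Dirichlet walls, for which small cavities do not resonate, so that larger perturbations must be used. Finally, Theorem \ref{ThmBand} gives only necessary conditions on a band. We do not know which matrix valued functions can be approximated on an interval of frequencies by the scattering matrices of indentations of a given waveguide.

\end{document}
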